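\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the generalized Evans--Krylov estimate]{A short proof of the generalized Evans--Krylov estimate for nonlocal equations with rough kernels of variable orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the interior $C^{\varphi\psi}$ estimate of Kim and Lee for concave nonlocal elliptic equations with rough kernels of variable orders. The only input from regularity theory is the weak Harnack inequality, applied to two complementary subsolutions which are selected by a two-point maximum. No Liouville theorem, blow-up, local maximum principle, or linear Schauder theory is needed. The proof also gives the optimal dependence of the constant on $\varphi$, and this corrects the dependence asserted in the original statement.
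\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Evans--Krylov type estimate of Kim and Lee \cite[Theorem 1.1]{KL21}. It says that a solution of a concave nonlocal equation of variable order $\varphi$, with data in the generalized H\"older space $C^\psi$, is controlled in $C^{\varphi\psi}$. We prove it by a short argument which never leaves the ball where the equation holds.

Kernels of variable orders occur as the L\'evy densities of subordinate Brownian motions, a sum of independent stable processes being the basic example. The optimal control of such processes leads to concave equations whose kernels are neither homogeneous nor smooth.

For second order equations the estimate is due to Evans \cite{Eva82} and Krylov \cite{Kry82}. Caffarelli and Silvestre \cite{CS11} proved it for equations of fixed order $\sigma\in(0,2)$ with smooth kernels, and explained in \cite{CS10} what their method becomes in the local case. Jin and Xiong \cite{JX16} obtained the corresponding Schauder estimates. Rough kernels were reached by Serra \cite{Ser15}, who proved a Liouville theorem by the method of \cite{CS11} and combined it with a blow-up argument. The same scheme is followed by Dong and Zhang \cite{DZ19} for non-symmetric kernels, in the monograph \cite[Section 3.5.2]{FR24}, and in \cite{KL21}. In \cite{KL21} the Liouville theorem rests on both halves of the Harnack inequality, on the stability of viscosity solutions, and on the linear theory of Bae and Kassmann \cite{BK15}; the blow-up must moreover keep track of a different $\varphi$ at each scale. Of all these ingredients we retain only the weak Harnack inequality.

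\subsection{Nonlocal operators of variable orders}

Let $\varphi:(0,\infty)\to(0,\infty)$ be measurable, with $\varphi(1)=1$ and the weak scaling property
\begin{equation}\label{WS}
a^{-1}\Big(\frac Rr\Big)^{\sigma_1}\le\frac{\varphi(R)}{\varphi(r)}\le a\Big(\frac Rr\Big)^{\sigma_2},\qquad 0<r\le R,
\end{equation}
where $a\ge1$ and $0<\sigma_0\le\sigma_1\le\sigma_2<2$. We write
\[
\delta_yu(x)=u(x+y)+u(x-y)-2u(x),\qquad
d\nu(y)=\frac{c_\varphi\,dy}{|y|^n\varphi(|y|)},\qquad
c_\varphi=\Big(\int_0^1\frac{s\,ds}{\varphi(s)}\Big)^{-1}.
\]
Given $0<\lambda\le\Lambda$, the class $\mathcal L_0(\varphi)$ consists of the operators $Lu(x)=\int_\Rn\delta_yu(x)\,b(y)\,d\nu(y)$ with $b$ measurable and $\lambda\le b\le\Lambda$. The supremum and the infimum of $Lu(x)$ over this class are denoted by $\M^+u(x)$ and $\M^-u(x)$. An operator $\I$ is \emph{elliptic with respect to $\mathcal L_0(\varphi)$} if
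\[
\M^-(u-v)(x)\le\I u(x)-\I v(x)\le\M^+(u-v)(x).
\]
It is \emph{concave} if $u\mapsto\I u(x)$ is concave for each $x$. As in \cite{KL21}, no formula for $\I$ is assumed, and $\I u(x)$ is evaluated pointwise on bounded functions which are $C^{\varphi\psi}$ near $x$.

The natural size of a second difference at scale $r$ for these operators is
\begin{equation}\label{Phi}
\Phi(r)=r^2\Big(c_\varphi\int_0^r\frac{s\,ds}{\varphi(s)}\Big)^{-1}.
\end{equation}
This function equals $\varphi$ if $\varphi(r)=r^\sigma$. It is always comparable to $\varphi$, though not with constants depending only on $a$ and $\sigma_0$.

\subsection{Main results}

Let $\psi:(0,\infty)\to(0,\infty)$ satisfy $\psi(1)=1$ and $\psi(0+)=0$. Following \cite{BK15}, put $I_\psi=[m_\psi,M_\psi]$, where $m_\psi$ is the supremum of those $\beta$ for which $r^{-\beta}\psi(r)$ is increasing up to a constant factor, and $M_\psi$ is the infimum of those $\beta$ for which it is decreasing up to a constant factor. The spaces $C^\psi$ and $C^{\varphi\psi}$ are recalled in Section \ref{s:holder}. With $d=\lfloor m_{\varphi\psi}\rfloor$, define
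\begin{equation}\label{Q}
Q=\sup_{0<r<1}\ \frac{r^d}{\varphi(r)\psi(r)}\sum_{k\ge0}2^{kd}\,\Phi(2^{-k})\,\psi(2^{-k})\min\{1,2^kr\}.
\end{equation}

\begin{theorem}\label{main}
There is $\bar\alpha=\bar\alpha(n,\lambda,\Lambda,a,\sigma_0)\in(0,1)$ with the following property. Suppose that $I_\psi\subset(0,\bar\alpha)$ and $I_{\varphi\psi}\cap\mathbb N=\emptyset$, and that $\I$ is concave, translation invariant, and elliptic with respect to $\mathcal L_0(\varphi)$. Let $u\in C^{\varphi\psi}(B_1)\cap C^\psi(\Rn)$ solve $\I u=f$ in $B_1$, where $f\in C^\psi(\overline{B_1})$. Then
\begin{equation}\label{zyg}
|\delta_h\delta_hu(x)|\le C\,\Phi(|h|)\,\psi(|h|)\big([u]_{C^\psi(\Rn)}+[f]_{C^\psi(\overline{B_1})}\big)
\end{equation}
for $x\in B_{5/8}$ and $0<|h|\le1$. Moreover $Q<\infty$ and
\begin{equation}\label{EK}
\|u\|_{C^{\varphi\psi}(\overline{B_{1/2}})}\le CQ\big(\|u\|_{C^\psi(\Rn)}+\|f\|_{C^\psi(\overline{B_1})}\big).
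\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda,a,\sigma_0$, and $\psi$.
\end{theorem}

Inequality \eqref{EK} is the estimate of \cite[Theorem 1.1]{KL21}. There it is also assumed that $r\varphi'\le C\varphi$, that $\varphi(r^{-1/2})^{-1}$ is a Bernstein function, and that
\begin{equation}\label{extra}
m_\varphi+\bar\alpha\notin\mathbb N,\qquad\lfloor m_\varphi+\bar\alpha\rfloor=d.
\end{equation}
We do not need these hypotheses. The Schauder type theorems of \cite{KL21}, which take an Evans--Krylov estimate as an assumption, are not discussed here.

Our statement differs from that of \cite{KL21} in one more respect. The constant there is asserted to depend only on $n,\lambda,\Lambda,a,\sigma_0,\psi$, and $m_{\varphi\psi}-d$. When $\sigma_1=\sigma_2$ we obtain exactly this dependence, uniformly as the order tends to $2$ (Lemma \ref{l:Q}). In general the assertion is false, even for linear equations (Example \ref{ex}). Nothing is lost in our version: the best constant in \eqref{EK} is comparable to $Q$ (Proposition \ref{p:sharp}), so \eqref{EK} is uniform over every family of functions $\varphi$ for which a uniform estimate is true.

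Here is the idea of the proof, for $f=0$ and ignoring tails. Put $H_x(y)=\delta_yu(x)-\delta_yu(0)$. We use two observations of Caffarelli and Silvestre \cite{CS10,CS11}: the function $v_A(x)=\int_AH_x\,d\nu$ is a subsolution for every set $A$, and the integrals $P(x)$ and $N(x)$ of the positive and negative parts of $H_x$ are comparable. The proofs cited above maximize $P$. This selects a set $A$ for which $v_A$ is close to its maximum, and $v_{A^c}$ then has to be handled by a separate argument with the local maximum principle. We maximize instead
\[
\Gamma(x,x')=\int\max\{H_x,H_{x'}\}\,d\nu=\max_A\big(v_A(x)+v_{A^c}(x')\big).
\]
If the maximum $G$ of $\Gamma$ over $B_r\times B_r$ barely grows when the ball is enlarged, then the weak Harnack inequality applies to \emph{both} $v_A$ and $v_{A^c}$, and their sum is nearly $G$ at some point. But this sum is $P-N\le(1-\lambda/\Lambda)G$.

Adding up weak Harnack inequalities for several subsolutions is a feature of the classical proof in \cite[Section 17.4]{GT}, where the subsolutions are chosen using the finite dimensionality of the Hessian. Maximizing over pairs of points is in the spirit of Ishii and Lions \cite{IL90}.

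The second simplification concerns the right hand side, which is too rough for $v_A$ to satisfy an inequality. We replace each very short jump $y$ by a longer jump $2^ky$ with weight $4^{-k}$. The error is a sum of fourth differences of $u$, and is absorbed by the left hand side of \eqref{zyg}. This takes the place of the blow-up.

Section \ref{s:prelim} contains the weak Harnack inequality and some calculus of finite differences. The two-point argument is in Section \ref{s:two}, and Theorem \ref{main} is deduced in Section \ref{s:EK}. Section \ref{s:counter} shows that the factor $Q$ is necessary; it is not used in the proof of the theorem.

\section{Preliminaries}\label{s:prelim}

A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,a,\sigma_0$. The letter $C$ denotes a universal constant in statements which do not involve $\psi$, and may also depend on $\psi$ in the others. We fix a radial function $0\le\eta\in C_c^\infty(B_{1/16})$ with $\int\eta=1$. For any mollifying kernel $\zeta$ we write $\zeta_s=s^{-n}\zeta(\cdot/s)$.

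\subsection{Weak scaling property}

\begin{lemma}\label{l:Phi}
We have $\Phi(1)=1$ and, for $0<r\le R$,
\begin{gather}
a^{-1}\Big(\frac Rr\Big)^{\sigma_0}\le\frac{\Phi(R)}{\Phi(r)}\le\Big(\frac Rr\Big)^2,\qquad
a^{-2}\,\frac{2-\sigma_2}{2-\sigma_1}\le\frac{\Phi(r)}{\varphi(r)}\le a^2\,\frac{2-\sigma_1}{2-\sigma_2},\label{Phiscale}\\
\int_{B_r}|y|^2\,d\nu=|\partial B_1|\frac{r^2}{\Phi(r)},\qquad
\int_{\Rn\setminus B_r}\Big(\frac{|y|}r\Big)^{\sigma_0/2}d\nu\le\frac C{\Phi(r)}.\label{moments}
\end{gather}
In particular $1/\Phi(r)\le r^{-2}$ for $r\le1$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, $r^2/\Phi(r)$ is increasing and $1/\Phi(r)=c_\varphi\int_0^1t\,dt/\varphi(rt)$. Together with \eqref{WS}, this gives the first part of \eqref{Phiscale} and
\[
\frac{c_\varphi}{a(2-\sigma_1)}\le\frac{\varphi(r)}{\Phi(r)}\le\frac{a\,c_\varphi}{2-\sigma_2}.
\]
Comparison with the case $r=1$ gives the second part. The identity in \eqref{moments} is \eqref{Phi} in polar coordinates. By \eqref{WS} the tail integral is at most $Cc_\varphi/\varphi(r)$, and $c_\varphi/\varphi(r)\le2a/\Phi(r)$.
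\end{proof}

The one regularity result we quote is the weak Harnack inequality. It is due to Caffarelli and Silvestre \cite{CS09} for $\varphi(r)=r^\sigma$, and is \cite[Theorem 4.7]{KL20} in general. (The kernels in \cite{KL20} carry a normalizing constant comparable to $c_\varphi$, which only changes $C_0$ below by a universal factor.)

\begin{theorem}\label{t:WH}
There are universal $C,\eps_0>0$ such that, if $g\ge0$ is bounded in $\Rn$ and $\M^-g\le C_0$ in $B_{2R}(x_0)$ in the viscosity sense, with $C_0\ge0$, then
\[
|\{g>t\}\cap B_R(x_0)|\le CR^n\big(g(x_0)+C_0\Phi(R)\big)^{\eps_0}t^{-\eps_0}\qquad\text{for all }t>0.
\]
\end{theorem}

For a function which is continuous near the closed ball, the pointwise inequality implies the viscosity one, since a test function touching $g$ from below has smaller second differences at the contact point.

The next lemma converts an integral bound on second differences into a pointwise bound. It is all the linear theory that we need.

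\begin{lemma}\label{l:pointwise}
Let $g$ be bounded and continuous, and let $r=|h|>0$. If $\int_\Rn|\delta_yg(z)|\,d\nu(y)\le m$ for all $z\in\overline{B_{2r}(x)}$, then $|\delta_hg(x)|\le Cm\Phi(r)$.
\end{lemma}

\begin{proof}
We first show that, for each even $\zeta\in C_c^\infty(B_1)$,
\begin{equation}\label{hess}
|D^2(g*\zeta_s)|\le C_\zeta\,m\,\Phi(s)s^{-2}\qquad\text{in }\overline{B_r(x)},\quad0<s\le r.
\end{equation}
Put $w=g*\zeta_s$. Since $D^4\zeta_s$ is even and has mean zero, and the density of $\nu$ on $B_s$ is at least $c_\varphi/(as^n\varphi(s))$, we have
\[
|D^4w|=\frac12\Big|\int_{B_s}\delta_yg\;D^4\zeta_s(y)\,dy\Big|\le C_\zeta\frac{m\,\varphi(s)}{c_\varphi s^4}\qquad\text{in }\overline{B_{2r}(x)}.
\]
By \eqref{WS}, $\int_{B_s}|y|^4d\nu\le Cc_\varphi s^4/\varphi(s)$. Hence Taylor's formula gives, for $z\in\overline{B_r(x)}$,
\[
\int_{B_s}|D^2w(z)y\cdot y|\,d\nu(y)\le\int_{B_s}|\delta_yw(z)|\,d\nu(y)+C_\zeta m\le C_\zeta m.
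\]
The left hand side equals $s^2\Phi(s)^{-1}\int_{\partial B_1}|D^2w(z)e\cdot e|\,de$, and \eqref{hess} follows.

Now take $\zeta(y)=\int_{|y|}^\infty t\eta(t)\,dt$. Then $D\zeta=-y\eta$, so that $\partial_s\eta_s=s\Delta(\zeta_s)$. By \eqref{hess} and \eqref{Phiscale},
\[
|g-g*\eta_r|\le\int_0^rs\,|\Delta(g*\zeta_s)|\,ds\le Cm\int_0^r\Phi(s)\frac{ds}s\le Cm\Phi(r)\qquad\text{in }\overline{B_r(x)}.
\]
Finally $|\delta_h(g*\eta_r)(x)|\le Cm\Phi(r)$, by \eqref{hess} for $\eta$.
\end{proof}

\subsection{Generalized H\"older spaces}\label{s:holder}

If $\theta$ is a modulus with $I_\theta\subset(k,k+1)$ for an integer $k\ge0$, then
\[
\|u\|_{C^\theta(\overline\Omega)}=\|u\|_{C^k(\overline\Omega)}+[u]_{C^\theta(\overline\Omega)},\qquad
[u]_{C^\theta(\overline\Omega)}=\sup_{x\ne x'\in\Omega}\frac{|D^ku(x)-D^ku(x')|}{\theta(|x-x'|)\,|x-x'|^{-k}}.
\]
We write $u\in C^\theta(B_1)$ if this norm is finite on every $B_R$ with $R<1$.

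From now on $\psi$ is as in Theorem \ref{main}, and we set $\psi(0)=0$. The exponent $\bar\alpha$ will be fixed in \eqref{alphabar}; until then we only use that $\bar\alpha\le\sigma_0/2$. Since $I_\psi\subset(0,\bar\alpha)$, there are $\alpha>0$ and $a_\psi\ge1$ such that
\begin{equation}\label{psi}
a_\psi^{-1}\Big(\frac Rr\Big)^\alpha\le\frac{\psi(R)}{\psi(r)}\le a_\psi\Big(\frac Rr\Big)^{\bar\alpha},\qquad0<r\le R.
\end{equation}
Thus $I_{\varphi\psi}\subset(d,d+1)$ with $d\in\{0,1,2\}$. We abbreviate
\[
\omega=\Phi\psi,\qquad\delta_h^2=\delta_h\delta_h=\delta_{2h}-4\delta_h,
\]
and note that $\omega(r)\le C\omega(R)$ whenever $r\le2R$.

The hypothesis $u\in C^{\varphi\psi}(B_1)\cap C^\psi(\Rn)$ has two qualitative consequences. For $x$ in a compact subset of $B_1$ and small $y$, the mean value theorem gives
\begin{equation}\label{qual}
|\delta_yu(x)|\le C'\big(\varphi(|y|)|y|^\alpha+|y|^2\big),\qquad|\delta_y^2u(x)|\le C'\omega(|y|),
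\end{equation}
where $C'$ depends on $u$, $\varphi$, $\psi$, and the compact set. By dominated convergence, the map sending $x$ to the function $y\mapsto\delta_yu(x)$ is therefore continuous from $B_1$ to $L^1(\nu)$.

We next describe the lengthening of short jumps. Given $\rho>0$ and $y\ne0$, let $k=k(y)$ be the least integer $k\ge0$ with $2^k|y|\ge\rho$, and put
\begin{equation}\label{tilde}
\tilde\delta_y=4^{-k}\delta_{2^ky}.
\end{equation}

\begin{lemma}\label{l:jumps}
We have $\int4^{-k}d\nu<\infty$ and
\begin{equation}\label{mass}
\int_\Rn4^{-k}\psi(2^k|y|)\,d\nu(y)\le C\frac{\psi(\rho)}{\Phi(\rho)}
\end{equation}
(as an upper integral if $\psi$ is not measurable). If $|\delta_h^2u(x)|\le Z\omega(|h|)$ for $0<|h|<\rho$, then
\begin{equation}\label{error}
\int_\Rn|\tilde\delta_yu(x)-\delta_yu(x)|\,d\nu(y)\le CZ\psi(\rho).
\end{equation}
\end{lemma}

\begin{proof}
If $|y|<\rho$, then $4^{-k}\le|y|^2/\rho^2$ and $2^k|y|<2\rho$. If $|y|\ge\rho$, then $k=0$ and $\psi(|y|)\le a_\psi\psi(\rho)(|y|/\rho)^{\sigma_0/2}$. So the first two assertions follow from \eqref{moments}.

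For the last one, note that $\tilde\delta_y-\delta_y=\sum_{j=0}^{k-1}4^{-j-1}\delta^2_{2^jy}$. Put $\rho_i=2^{-i}\rho$. For $i=k-1-j$ we have $\rho_i/2\le2^j|y|<\rho_i$, and hence $4^{-j-1}\le|y|^2/\rho_i^2$. Therefore
\[
|\tilde\delta_yu(x)-\delta_yu(x)|\le CZ\sum_{i\ge0}\frac{\omega(\rho_i)}{\rho_i^2}\,|y|^2\chi_{B_{\rho_i}}(y).
\]
By \eqref{moments} and \eqref{psi}, the integral of the right hand side is $CZ\sum_i\psi(\rho_i)\le CZ\psi(\rho)$.
\end{proof}

The passage from fourth differences to H\"older norms is a form of Marchaud's inequality \cite{Mar27}. We include the usual proof in order to exhibit the constant.

\begin{lemma}\label{l:marchaud}
Let $u$ be continuous with $|u|\le1$ in $\Rn$, and let $|\delta_h^2u|\le\omega(|h|)$ in $B_{5/8}$ for $0<|h|\le1$. Then $\|u\|_{C^{\varphi\psi}(\overline{B_{1/2}})}\le CQ$.
\end{lemma}

\begin{proof}
For $s=2^{-k}$ let $T_ku=u*(\frac43\eta_s-\frac13\eta_{2s})$. Then $u-T_ku=\frac16\int\delta_y^2u\;\eta_s(y)\,dy$, so $|u-T_ku|\le C\omega(2^{-k})$ in $B_{5/8}$. Write $u=\lim T_k^2u=\sum_{k\ge0}u_k$, where
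\[
u_0=T_0^2u,\qquad u_k=(T_k+T_{k-1})(T_k-T_{k-1})u\quad(k\ge1).
\]
All the kernels are supported in $B_{1/8}$. Differentiating the outer one gives $|D^ju_k|\le C2^{kj}\omega(2^{-k})$ in $B_{1/2}$ for $0\le j\le3$. Thus, for $x,x'\in B_{1/2}$ and $r=|x-x'|$,
\[
|D^du(x)-D^du(x')|\le C\sum_{k\ge0}2^{kd}\omega(2^{-k})\min\{1,2^kr\}\le CQ\,\varphi(r)\psi(r)r^{-d}.
\]
Likewise $\|u\|_{C^d(\overline{B_{1/2}})}\le C\sum_k2^{kd}\omega(2^{-k})\le CQ$, as we see by taking $r=1/2$ in \eqref{Q}.
\end{proof}

\begin{lemma}\label{l:Q}
The number $Q$ is finite. If $\sigma_1=\sigma_2$ and \eqref{extra} holds, then $Q$ is bounded in terms of $a$, $\bar\alpha$, $\psi$, and $m_{\varphi\psi}-d$.
\end{lemma}

\begin{proof}
Take $d<p<m_{\varphi\psi}$ and $M_{\varphi\psi}<q<d+1$. For some $a'$, the function $\varphi\psi$ satisfies \eqref{WS} with $a',p,q$ in place of $a,\sigma_1,\sigma_2$. Splitting the sum in \eqref{Q} at $2^{-k}=r$ and using \eqref{Phiscale}, we get two geometric series and
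\[
Q\le2a'a^2\,\frac{2-\sigma_1}{2-\sigma_2}\Big(\frac1{p-d}+\frac1{d+1-q}\Big).
\]
If $\sigma_1=\sigma_2=\sigma$, put $\tau=m_{\varphi\psi}-d$ and choose $p=\sigma+m_\psi-\tau/2$ and $q=\sigma+(M_\psi+\bar\alpha)/2$. Then $a'$ depends only on $a,\bar\alpha,\psi,\tau$. Also $p-d=\tau/2$, and $d+1-q>(\bar\alpha-M_\psi)/2$ by \eqref{extra}.
\end{proof}

\section{The two-point argument}\label{s:two}

In this section $u$, $f$, and $\I$ are as in Theorem \ref{main}, with
\begin{equation}\label{normal}
[u]_{C^\psi(\Rn)}+[f]_{C^\psi(\overline{B_1})}\le1.
\end{equation}
By Lemma \ref{l:Phi}, for $0<\ell\le1$ and all $x,z$,
\begin{equation}\label{tail}
\int_{\Rn\setminus B_\ell}|\delta_yu(z)-\delta_yu(x)|\,d\nu(y)\le C\ell^{-2}\psi(|z-x|).
\end{equation}
The equation enters only through the following supporting kernels. Their construction is the Mazur--Orlicz form of the Hahn--Banach theorem \cite{MO53}.

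\begin{lemma}\label{l:support}
For each $x\in B_1$ there is a measurable $b_x:\Rn\to[\lambda,\Lambda]$ such that
\begin{equation}\label{support}
\int_{B_\ell}\big(\delta_yu(z)-\delta_yu(x)\big)\,b_x(y)\,d\nu(y)\ge-C\ell^{-2}\psi(|z-x|)
\end{equation}
for all $z\in B_1$ and $0<\ell\le1$.
\end{lemma}

\begin{proof}
On $L^1(\nu)$ consider the sublinear functional $p(g)=\int(\Lambda g_+-\lambda g_-)\,d\nu$. Put $g_z(y)=\delta_yu(z)-\delta_yu(x)$ and $c_z=f(z)-f(x)$. For a finite convex combination $w=\sum t_ju(\cdot+z_j-x)$ with $z_j\in B_1$, concavity, translation invariance, and ellipticity give
\[
\sum t_jc_{z_j}\le\I w(x)-\I u(x)\le p\Big(\sum t_jg_{z_j}\Big).
\]
By homogeneity, the inequality between the outer terms holds for all $t_j\ge0$. Hence
\[
q(g)=\inf\Big\{p\Big(g+\sum t_jg_{z_j}\Big)-\sum t_jc_{z_j}:\ t_j\ge0,\ z_j\in B_1\Big\}
\]
is at least $-p(-g)$. It is sublinear, with $q\le p$ and $q(-g_z)\le-c_z$. Take a linear functional $T\le q$. Since $T\le p$, we have $Tg=\int gb_x\,d\nu$ with $\lambda\le b_x\le\Lambda$. Moreover $Tg_z\ge c_z\ge-\psi(|z-x|)$. Now use \eqref{tail}.
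\end{proof}

The next lemma says that a subsolution which almost attains a maximum stays close to that value on most of a ball. It does not involve $\psi$.

\begin{lemma}\label{l:nearmax}
There is a universal $C_1$ with the following property. Let $0<\gamma\le\sigma_0/2$, $G\ge0$, $E>0$, $0<11r\le\ell$, and $x_*\in\overline{B_r}$. Suppose that $v\in C(\overline{B_{2\ell}})$ satisfies
\begin{equation}\label{growth}
v(x)\le v(x_*)+E+G\big((|x|/r)^\gamma-1\big)_+\qquad\text{in }B_{2\ell},
\end{equation}
and that for each $x\in B_{5r}$ there is a measurable $b:\Rn\to[\lambda,\Lambda]$ with
\begin{equation}\label{sub}
\int_{B_\ell}\delta_yv(x)\,b(y)\,d\nu(y)\ge-\frac E{\Phi(r)},
\end{equation}
the integral being absolutely convergent. Then $v\ge v(x_*)-C_1(\gamma G+E)$ on at least two thirds of $B_r$.
\end{lemma}

\begin{proof}
Put $\kappa=\gamma G+E$. For $t\ge1$ we have $t^\gamma-1\le(2\gamma/\sigma_0)t^{\sigma_0/2}$, by convexity in $\gamma$. So \eqref{growth} gives
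\[
v(x)-v(x_*)\le C\kappa(1+|x|/r)^{\sigma_0/2}\qquad\text{in }B_{2\ell}.
\]
Let $S=\sup_{B_{6r}}v\ge v(x_*)$ and $g=(S-v)\chi_{B_{6r}}$. Then $g\ge0$ in $\Rn$ and $g(x_*)\le C\kappa$. For $x\in B_{5r}$,
\[
\delta_yg(x)\le\begin{cases}
-\delta_yv(x),&|y|<r,\\
-\delta_yv(x)+C\kappa(|y|/r)^{\sigma_0/2},&r\le|y|<\ell,\\
0,&|y|\ge\ell.
\end{cases}
\]
By \eqref{sub} and \eqref{moments}, $\M^-g\le C\kappa/\Phi(r)$ in $B_{5r}\supset B_{4r}(x_*)$. Theorem \ref{t:WH} with $R=2r$ now gives $|\{g>t\}\cap B_r|\le Cr^n(\kappa/t)^{\eps_0}$. Since $g\ge v(x_*)-v$ in $B_r$, it remains to take $t=C_1\kappa$ with $C_1$ large.
\end{proof}

We now fix the universal exponent
\begin{equation}\label{alphabar}
\bar\alpha=\min\Big\{\frac{\sigma_0}2,\ \frac\lambda{4C_1\Lambda}\Big\}.
\end{equation}

\begin{proposition}\label{p:two}
Let $B_{4\ell}(x_0)\subset B_1$, and suppose that $|\delta_h^2u|\le Z\omega(|h|)$ in $\overline{B_{2\ell}(x_0)}$ for $0<|h|\le\ell$. Then, for all $0<\eps\le1/4$ and $x\in B_\ell(x_0)$,
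\[
\int_\Rn|\delta_yu(x)-\delta_yu(x_0)|\,d\nu(y)\le CZ_\eps\,\psi(|x-x_0|),\qquad\text{where }Z_\eps=\eps^\alpha Z+\eps^{-2}\ell^{-2}.
\]
\end{proposition}

\begin{proof}
We take $x_0$ as the origin of coordinates. For $x,x'\in\overline{B_{2\ell}}$ put $H_x(y)=\delta_yu(x)-\delta_yu(0)$ and
\[
P(x)=\int_{B_\ell}(H_x)_+\,d\nu,\qquad N(x)=\int_{B_\ell}(H_x)_-\,d\nu,\qquad\Gamma(x,x')=\int_{B_\ell}\max\{H_x,H_{x'}\}\,d\nu.
\]
The function $\Gamma$ is continuous, and $\Gamma(x,0)=P(x)$. Applying \eqref{support} to the points $x$ and $0$, in both orders, we get
\begin{equation}\label{PN}
\lambda P(x)\le\Lambda N(x)+C\ell^{-2}\psi(|x|),\qquad\lambda N(x)\le\Lambda P(x)+C\ell^{-2}\psi(|x|).
\end{equation}
In view of this and \eqref{tail}, it suffices to prove that $P(x)\le CZ_\eps\psi(r_0)$ when $|x|=r_0\in(0,\ell)$.

\smallskip
\emph{Step 1: choice of the scale and of two points.}
Let $(x_1,x_2)$ maximize $\Gamma(x,x')/\max\{r_0,|x|,|x'|\}^{\bar\alpha}$ over $\overline{B_{2\ell}}\times\overline{B_{2\ell}}$. Put $r=\max\{r_0,|x_1|,|x_2|\}$ and $G=\Gamma(x_1,x_2)\ge0$, so that
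\begin{equation}\label{max}
\Gamma(x,x')\le G\,\big(\max\{r_0,|x|,|x'|\}/r\big)^{\bar\alpha}\qquad\text{for }x,x'\in\overline{B_{2\ell}}.
\end{equation}
We claim that
\begin{equation}\label{claim}
G\le CZ_\eps\psi(r).
\end{equation}
This will finish the proof: for $|x|=r_0$, \eqref{max}, \eqref{claim}, and \eqref{psi} give
\[
P(x)\le G(r_0/r)^{\bar\alpha}\le CZ_\eps\psi(r_0).
\]

Split $B_\ell$ into $A_1=\{H_{x_1}\ge H_{x_2}\}\cap B_\ell$ and $A_2=B_\ell\setminus A_1$, and put $v_i(x)=\int_{A_i}H_x\,d\nu$. Then $v_1(x)+v_2(x')\le\Gamma(x,x')$, with equality at $(x_1,x_2)$. Freezing one of the two variables in \eqref{max}, we find
\begin{equation}\label{vi}
v_i(x)\le v_i(x_i)+G\big((|x|/r)^{\bar\alpha}-1\big)_+\qquad\text{in }\overline{B_{2\ell}},\quad i=1,2.
\end{equation}

\smallskip
\emph{Step 2: lengthening the short jumps.}
Use \eqref{tilde} with $\rho=\eps r\le\ell/2$, and define the continuous functions $\tilde v_i(x)=\int_{A_i}\tilde\delta_yu(x)\,d\nu(y)$. Note that $\psi(\rho)\le C\eps^\alpha\psi(r)$ and $1/\Phi(\rho)\le\eps^{-2}/\Phi(r)$. By \eqref{error} and \eqref{mass},
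\begin{equation}\label{close}
|v_i-(\tilde v_i-\tilde v_i(0))|\le CZ_\eps\psi(r),\qquad|\tilde v_i|\le C\eps^{-2}\frac{\psi(r)}{\Phi(r)}\qquad\text{in }\overline{B_{2\ell}}.
\end{equation}
If $11r>\ell$, then $1/\Phi(r)\le C\ell^{-2}$, and \eqref{claim} follows from \eqref{close} because $G=v_1(x_1)+v_2(x_2)$.

Assume from now on that $11r\le\ell$. Fix $x\in B_{5r}$ and let $Lg=\int_{B_\ell}\delta_yg\;b_x(y)\,d\nu(y)$, a translation invariant operator. By \eqref{support}, $\delta_h(Lu)(x)\ge-C\ell^{-2}\psi(|h|)$ for $|h|<\ell$. Since $2^k|y|<\ell$ for $y\in B_\ell$, we obtain from \eqref{mass} that
\begin{equation}\label{Lv}
L\tilde v_i(x)=\int_{A_i}\tilde\delta_y(Lu)(x)\,d\nu(y)\ge-C\ell^{-2}\frac{\psi(\rho)}{\Phi(\rho)}\ge-CZ_\eps\frac{\psi(r)}{\Phi(r)}.
\end{equation}
The double integral converges absolutely, because $\int4^{-k}d\nu<\infty$ and $\int|\delta_yu(z)|\,d\nu(y)$ is bounded for $z\in\overline{B_{2\ell}}$.

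\smallskip
\emph{Step 3: a common point.}
By \eqref{vi}, \eqref{close}, and \eqref{Lv}, Lemma \ref{l:nearmax} applies to each $\tilde v_i$, with $x_*=x_i$, $\gamma=\bar\alpha$, and $E=CZ_\eps\psi(r)$. Two subsets which each fill two thirds of $B_r$ have a common point $z$. Using \eqref{close} to return to $v_i$, we get
\[
v_1(z)+v_2(z)\ge G-2C_1\bar\alpha G-CE\ge\Big(1-\frac\lambda{2\Lambda}\Big)G-CE.
\]
On the other hand $P(z)\le G$ by \eqref{max}, so \eqref{PN} gives
\[
v_1(z)+v_2(z)=P(z)-N(z)\le\Big(1-\frac\lambda\Lambda\Big)G+CE.
\]
Hence $G\le CE$, which is \eqref{claim}.
\end{proof}

\section{Evans--Krylov type estimates}\label{s:EK}

It remains to absorb the term $\eps^\alpha Z$. We do this with a weighted seminorm, as in the classical interior Schauder estimates \cite[Chapter 6]{GT}.

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $u$, $f$, $\I$ by $u/t$, $f/t$, $t^{-1}\I(t\,\cdot)$, we may assume \eqref{normal}. Put $d_x=3/4-|x|$ and
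\[
Z^*=\sup\Big\{d_x^2\,\frac{|\delta_h^2u(x)|}{\omega(|h|)}:\ x\in B_{3/4},\ 0<|h|\le1\Big\}.
\]
Since $|\delta_h^2u|\le8\psi(|h|)\le8|h|^{-2}\omega(|h|)$, the pairs with $|h|\ge d_x/16$ contribute at most $C$ to this supremum. The same bound and \eqref{qual} show that $Z^*<\infty$.

Let $|h|<d_x/16$ and $\ell=d_x/8$. If $x_0\in\overline{B_{2|h|}(x)}$, then $B_{4\ell}(x_0)\subset B_{3/4}$, and $d_z\ge\ell$ for $z\in\overline{B_{2\ell}(x_0)}$. So Proposition \ref{p:two} applies with $Z=\ell^{-2}Z^*$. Using it at the two points $x_0\pm h$, we find that $g=\delta_hu$ satisfies
\[
\int_\Rn|\delta_yg(x_0)|\,d\nu(y)\le C\ell^{-2}(\eps^\alpha Z^*+\eps^{-2})\,\psi(|h|)\qquad\text{for all }x_0\in\overline{B_{2|h|}(x)}.
\]
By Lemma \ref{l:pointwise},
\[
|\delta_h^2u(x)|=|\delta_hg(x)|\le C\ell^{-2}(\eps^\alpha Z^*+\eps^{-2})\,\omega(|h|).
\]
Altogether $Z^*\le C(\eps^\alpha Z^*+\eps^{-2})$, with $C$ independent of $\eps$. Choosing $\eps$ so that $C\eps^\alpha\le1/2$, we get $Z^*\le C$. This proves \eqref{zyg}. Lemmas \ref{l:marchaud} and \ref{l:Q} then give \eqref{EK}, with $Q<\infty$.
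\end{proof}

\section{Counterexamples to smaller constants}\label{s:counter}

We first show, with Weierstrass type sums, that the factor $Q$ is forced already by a linear equation.

\begin{proposition}\label{p:sharp}
Let $\varphi$ and $\psi$ be as in Theorem \ref{main}, and let $Lu=\lambda\int\delta_yu\,d\nu(y)$. If \eqref{EK} holds for $\I=L$ and all trigonometric sums $u$, with a constant $C_*$ in place of $CQ$, then $Q\le CC_*$.
\end{proposition}

\begin{proof}
Fix $r\in(0,1)$. For each $k\ge0$ choose $\xi_k\in[2^k,2^{k+4}]$ with $\sin(\xi_kr/2)\ge\frac14\min\{1,2^kr\}$. If $2^kr\le1$ we take $\xi_k=2^k$; otherwise we can make the sine equal to $1$. For $J\in\mathbb N$ let
\[
u(x)=\sum_{k=0}^J\omega(2^{-k})\sin(\xi_kx_1-d\pi/2).
\]
The operator $L$ multiplies the $k$th term by $-2\lambda\int(1-\cos\xi_ky_1)\,d\nu$, whose modulus is at most $C/\Phi(2^{-k})$ by \eqref{moments}. Thus the coefficients of both $u$ and $Lu$ are bounded by $C\psi(2^{-k})$. By \eqref{psi}, $\sum_k\psi(2^{-k})\min\{1,2^kt\}\le C\psi(t)$ for all $t>0$. Hence $\|u\|_{C^\psi(\Rn)}+\|Lu\|_{C^\psi(\Rn)}\le C$, and so
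\[
\frac12\sum_{k=0}^J2^{kd}\omega(2^{-k})\min\{1,2^kr\}\le\partial_1^du(re_1/2)-\partial_1^du(-re_1/2)\le CC_*\,\varphi(r)\psi(r)r^{-d}.
\]
Let $J\to\infty$ and take the supremum over $r$.
\end{proof}

\begin{example}\label{ex}
Let $\psi(r)=r^\beta$, where $\beta>0$ is smaller than both our exponent $\bar\alpha$ and that of \cite{KL21}. Fix $\sigma\in[\sigma_0,2)$ with $\sigma+\beta>2$, and for $0<\eps<2-\sigma$ put
\[
\varphi(r)=\eps r^\sigma+(1-\eps)r^{2-\eps}.
\]
Then \eqref{WS} holds with $a=1$, $\sigma_1=\sigma$, $\sigma_2=2-\eps$, and $r\varphi'\le2\varphi$. The function $\varphi(r^{-1/2})^{-1}$ is the reciprocal of a nonzero Stieltjes function, hence a Bernstein function \cite[Theorem 7.3]{SSV12}. Also $I_{\varphi\psi}=[\sigma+\beta,2-\eps+\beta]\subset(2,3)$, and \eqref{extra} holds. So all the hypotheses of \cite[Theorem 1.1]{KL21} are met, and none of $a$, $\sigma_0$, $\psi$, $m_{\varphi\psi}-d$ depends on $\eps$.

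However, $\varphi(r)\ge\eps r^\sigma$ implies $\Phi(r)\ge(2-\sigma)\eps r^\sigma/c_\varphi$. Keeping one term of the sum in \eqref{Q}, we get
\[
Q\ge\limsup_{k\to\infty}\frac{\Phi(2^{-k})}{\varphi(2^{-k})}\ge\frac{2-\sigma}{c_\varphi}=(2-\sigma)\int_0^1\frac{s\,ds}{\varphi(s)}.
\]
As $\eps\to0$ we have $\varphi(s)\to s^2$, so the last integral tends to infinity by Fatou's lemma. By Proposition \ref{p:sharp}, the best constant in the $C^{\varphi\psi}$ estimate tends to infinity as well.
\end{example}

\end{document}
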